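# A Short Proof of Path-Cycle Reciprocity

Claude

*Autonomous unpublished manuscript*

## Abstract

Chow's reciprocity theorem expresses the path-cycle symmetric function of a digraph in terms of that of its complement. We prove the theorem in full, with both sets of variables and with loops allowed. Once the vertices are given weights, the difference between the two sides is unaffected by adding or removing an edge. It is therefore enough to look at a transitive tournament, where each side is a product with one factor per vertex. The argument uses no inclusion-exclusion, Möbius functions, determinants, or change-of-basis formulas. The two formulas of Doubilet on which the original proof rests come out as a corollary.

## Introduction

The path-cycle symmetric function $\Xi_D(x;y)$ enumerates the ways of covering the vertices of a digraph $D$ by disjoint paths and cycles. The $x$ variables record the paths and the $y$ variables record the cycles. The central result about it is Chow's *reciprocity theorem* ([Ch1, Theorem 1], [Ch2, Theorem 1]),
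$$\Xi_D(x;y)=[\omega_x\Xi_{D'}(x;-y)]_{x\to(x,y)},$$
where $D'$ is the complement of $D$. (The notation is explained in Chapter 1.) Two lines of earlier work bear on the proof given here, and I will describe them informally first.

The first line consists of the existing proofs. Chow applies inclusion-exclusion to set partitions whose blocks carry linear or cyclic orders. He then recognizes the resulting sums by means of two expansions of the forgotten symmetric functions due to Doubilet [Dou]. Lass [Las] works in an algebra of set functions, and Irving and Omar [I-O], whose account I follow, recast his approach in terms of matrices. There one writes the generating function for walks as a quotient of determinants, converts the determinants into exponentials of traces, and extracts a multilinear coefficient. The special case $y=0$ has several further proofs (see [Ch1], [Wis], and [G-S]).

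The second line is deletion-contraction. Chung and Graham's cover polynomial [C-G], a specialization of $\Xi_D$, satisfies such a recurrence. Chow mentions that reciprocity for the cover polynomial can be proved this way, but he also points out that $\Xi_D$ has no such recurrence. The remedy is to give the vertices weights that add under contraction. Noble and Welsh [N-W] use this device for graphs, and it appears in Lehner [Leh] for a polynomial that counts path-cycle covers. Crew and Spirkl [C-S] develop it for the chromatic symmetric function and discuss $\Xi_D$ in their section 5. I claim no originality for the weighted recurrence, which is Proposition 1 below. Mitrović [Mit] uses a similar recurrence, in noncommuting variables, when $y=0$.

The recurrence alone does not make the theorem easy. The usual procedure is to delete edges until none remain. But the complement of an edgeless digraph is complete, and reciprocity for this pair contains both of Doubilet's formulas, so the work has only moved into the base case.

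The observation of this paper is that we may choose a better base case. The recurrence shows that the error in the reciprocity formula is the same for *all* digraphs on a given weighted vertex set. We can therefore test it on a transitive tournament, whose complement is just the opposite tournament with loops added. For this pair, the theorem says only that a certain substitution sends $p_n(x)+p_n(y)$ to $-p_n(x)$.

The closest precedent I know is Wiseman's first proof of [Wis, Theorem 2.1]. He uses contraction, with the transitive tournament as base case, to show that the complement of an *acyclic* digraph has as many Hamiltonian paths as cycle covers. Moving to the transitive tournament one edge at a time is also the pattern of a classical proof of Rédei's parity theorem [Ber, Chapter 10]. I have not seen this idea applied to the full reciprocity theorem.

The proof consists of Propositions 1 and 2 and the induction in Theorem 1. Everything after that is an application.

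# Chapter 1. Preliminaries

This chapter fixes notation. Apart from the weights and the map $\phi$, it is essentially that of [Ch1].

## 1. Symmetric functions

Let $x=(x_1,x_2,\ldots)$ and $y=(y_1,y_2,\ldots)$ be commuting indeterminates, and let $\Lambda(x)$ be the ring of symmetric functions in $x$ with rational coefficients. For an integer partition $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ with sum $|\lambda|$ and length $\ell(\lambda)=\ell$, put
$$p_n(x)=\sum_i x_i^n,\qquad p_\lambda=p_{\lambda_1}\cdots p_{\lambda_\ell},\qquad
\tilde m_\lambda(x)=\sum_{i_1,\ldots,i_\ell\ \mathrm{distinct}}x_{i_1}^{\lambda_1}\cdots x_{i_\ell}^{\lambda_\ell}.$$
For the empty partition, $p_\lambda=\tilde m_\lambda=1$.

We take two standard facts from [Mac, Chapter I, section 2], and nothing else from the literature.

1. The $p_n$ are algebraically independent generators of $\Lambda(x)$.
2. The involution $\omega$ is the algebra homomorphism with $\omega p_n=(-1)^{n-1}p_n$.

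The *forgotten symmetric functions* are $f_\lambda=(\operatorname{sgn}\lambda)\,\omega\tilde m_\lambda$, where $\operatorname{sgn}\lambda=(-1)^{|\lambda|-\ell(\lambda)}$.

We write $g(x,y)$ for the symmetric function $g$ evaluated on the union of the two sets of variables, so that $p_n(x,y)=p_n(x)+p_n(y)$. For $g(x;y)\in\Lambda(x)\otimes\Lambda(y)$, let
$$\iota g=[\omega_x\,g(x;-y)]_{x\to(x,y)}.$$
That is, we negate the $y$ variables, apply $\omega$ in the $x$ variables, and then replace each $p_n(x)$ by $p_n(x,y)$. Thus $\iota$ is the algebra homomorphism with
$$\iota p_n(x)=(-1)^{n-1}p_n(x,y),\qquad \iota p_n(y)=(-1)^np_n(y).$$

It is convenient to remove the sign $(-1)^n$. Let $\phi$ be the algebra homomorphism with
$$\phi p_n(x)=-p_n(x)-p_n(y),\qquad \phi p_n(y)=p_n(y).$$
Comparing the two maps on generators shows that
$$\iota g=(-1)^n\phi g\quad\text{whenever $g$ is homogeneous of total degree $n$.}\tag{1}$$

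## 2. Weighted digraphs and $\Xi_D$

A *weighted digraph* $D$ consists of a finite vertex set $V$, an edge set $E\subseteq V\times V$, and a positive integer *weight* $w(v)$ for each $v\in V$. Loops are allowed. An ordinary digraph is the case in which every weight is 1. The *complement* $D'$ has the same vertices and weights, and has edge set $(V\times V)\setminus E$. We picture $E$ as a *board* in the grid $V\times V$, with $(u,v)$ in row $u$ and column $v$.

A *path-cycle cover* of $D$, or *cover* for short, is a set $S\subseteq E$ with at most one element in each row and each column. Every component of $(V,S)$ is then a directed path (possibly a single vertex) or a directed cycle (possibly a loop). The weight of a component is the sum of the weights of its vertices. Let $\pi(S)$ and $\sigma(S)$ be the integer partitions formed by the weights of the paths and of the cycles, respectively.

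**Definition.** The *path-cycle symmetric function* of a weighted digraph $D$ is
$$\Xi_D=\Xi_D(x;y)=\sum_S\tilde m_{\pi(S)}(x)\,p_{\sigma(S)}(y),$$
summed over the covers $S$ of $D$.

When all the weights are 1, this is Chow's function. When $V$ is empty, it equals 1.

# Chapter 2. The Path-Cycle Symmetric Function

We first find the effect of a single edge on $\Xi_D$ and compute one example. The reciprocity theorem follows from these two facts.

## 1. Basic facts

Let $e=(u,v)$ be any element of $V\times V$, not necessarily an edge. Write $D+e$ and $D-e$ for the weighted digraphs with edge sets $E\cup\{e\}$ and $E\setminus\{e\}$.

**Definition.** The *contraction* $D/e$ is formed by deleting row $u$ and column $v$ from the grid and then proceeding as follows.

1. If $u\ne v$, replace $u$ and $v$ by one vertex $z$ of weight $w(u)+w(v)$, and give the label $z$ to both row $v$ and column $u$. Put $c_e=1$.
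2. If $u=v$, discard the vertex $u$. Put $c_e=p_{w(u)}(y)$.

In the first case, $z$ is entered as $u$ was and left as $v$ was, and it has a loop exactly when $(v,u)\in E$. In both cases, $D/e$ has one vertex fewer than $D$. Deleting and relabelling rows and columns commutes with complementing the board, so
$$(D/e)'=D'/e.\tag{2}$$

**Proposition 1.** *For every weighted digraph $D$ and every $e\in V\times V$,*
$$\Xi_{D+e}-\Xi_{D-e}=c_e\,\Xi_{D/e}.$$

*Proof.* The left side is the sum over those covers $S$ of $D+e$ that contain $e=(u,v)$. Such a cover has nothing else in row $u$ or column $v$, so $S\mapsto S\setminus\{e\}$ is a bijection from these covers to the covers of $D/e$. Only the component containing $e$ is affected.

If $u\ne v$, the step $u\to v$ shrinks to the vertex $z$. A path remains a path, a cycle remains a cycle, and the weight is unchanged. If $u=v$, the component is a loop of weight $w(u)$. It disappears, and its contribution is the factor $c_e$. ∎

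Given a linear order on $V$, the *transitive tournament* $T$ has as its edges the pairs $(u,v)$ with $u<v$.

**Proposition 2.** *For any weights on $V$,*
$$\Xi_T=\prod_{v\in V}p_{w(v)}(x)\qquad\text{and}\qquad
\Xi_{T'}=\prod_{v\in V}\bigl(p_{w(v)}(x)+p_{w(v)}(y)\bigr).$$

*Proof.* There are no cycles in $T$. By the definition of $\tilde m$, then, $\Xi_T$ enumerates the covers of $T$ with distinct positive integers ("colors") assigned to their paths. Each nonempty subset of $V$ is the vertex set of exactly one path of $T$. So a colored cover is the same thing as an arbitrary map $\kappa:V\to\{1,2,\ldots\}$, and
$$\Xi_T=\sum_\kappa\prod_{v\in V}x_{\kappa(v)}^{w(v)}=\prod_{v\in V}p_{w(v)}(x).$$

The complement $T'$ is the transitive tournament of the opposite order, with a loop added at every vertex. A cover of $T'$ consists of the loops at some set $L\subseteq V$ together with a cover of the transitive tournament on $V\setminus L$. By the first formula,
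$$\Xi_{T'}=\sum_{L\subseteq V}\ \prod_{v\in L}p_{w(v)}(y)\prod_{v\notin L}p_{w(v)}(x),$$
which is the second product multiplied out. ∎

## 2. Reciprocity

**Theorem 1.** *If $D$ is a weighted digraph with $d$ vertices, then*
$$\Xi_D=(-1)^d\,\phi\,\Xi_{D'}.\tag{3}$$
*In particular, if $D$ is an ordinary digraph, then*
$$\Xi_D(x;y)=[\omega_x\Xi_{D'}(x;-y)]_{x\to(x,y)}
=\sum_S\operatorname{sgn}\pi(S)\,f_{\pi(S)}(x,y)\,p_{\sigma(S)}(-y),\tag{4}$$
*where $S$ runs over the covers of $D'$.*

(Remark: the two equalities in (4) are the two forms of [Ch1, Theorem 1].)

*Proof.* Let $\delta(D)$ be the left side of (3) minus the right side. We show that $\delta(D)=0$ by induction on $d$. For $d=0$ both sides are 1.

Let $d\ge1$ and $e\in V\times V$. The complements of $D+e$ and $D-e$ are $D'-e$ and $D'+e$. Applying Proposition 1 to $D$ and to $D'$, and then using (2) and $\phi c_e=c_e$, we get
$$\delta(D+e)-\delta(D-e)=c_e\,\Xi_{D/e}+(-1)^d\phi\bigl(c_e\,\Xi_{D'/e}\bigr)=c_e\,\delta(D/e).$$
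This vanishes by induction, since $D/e$ has $d-1$ vertices. So adding or removing an edge never changes $\delta$. Hence $\delta(D)=\delta(T)$, where $T$ is a transitive tournament with the same vertices and weights as $D$. But $\phi$ sends $p_n(x)+p_n(y)$ to $-p_n(x)$, so $\delta(T)=0$ by Proposition 2. This proves (3).

If every weight is 1, then $\Xi_{D'}$ is homogeneous of degree $d$, and (1) turns (3) into $\Xi_D=\iota\,\Xi_{D'}$. This is the first equality in (4). The second follows on applying $\iota$ to each term of $\Xi_{D'}$, since $\omega\tilde m_\lambda=(\operatorname{sgn}\lambda)f_\lambda$ by definition. ∎

Chow notes that it is not evident from the definition why $\iota$ should be an involution. Proposition 2 gives a reason. The factors occurring there, $p_n(x)$ and $p_n(x,y)$, generate $\Lambda(x)\otimes\Lambda(y)$, and $\iota$ interchanges them up to the sign $(-1)^{n-1}$.

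The familiar specializations follow at once. For an ordinary digraph $D$, the *cover polynomial* is
$$C(D;i,j)=\sum_S i^{\underline{\ell(\pi(S))}}\,j^{\ell(\sigma(S))},$$
where $S$ runs over the covers of $D$ and $i^{\underline k}=i(i-1)\cdots(i-k+1)$.

**Corollary 1** ([Ch1, Corollaries 1 and 2]). *If $D$ is an ordinary digraph with $d$ vertices, then*
$$C(D;i,j)=(-1)^dC(D';-i-j,j)\qquad\text{and}\qquad \Xi_D(x;0)=\omega_x\Xi_{D'}(x;0).$$

*Proof.* Apply to (3) the homomorphism that sends every $p_n(x)$ to $i$ and every $p_n(y)$ to $j$. It sends $\tilde m_\lambda(x)$ to $i^{\underline{\ell(\lambda)}}$, as one sees for each positive integer $i$ by setting $i$ variables equal to 1 and the others to 0. It therefore sends $\Xi_D$ to $C(D;i,j)$, and it turns $\phi$ into the substitution $i\mapsto-i-j$. For the second formula, put $y=0$ in (4). ∎

We can also recover the two formulas that the original proof takes as input. Given $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ and a set partition $\rho$ of $\{1,\ldots,\ell\}$, let $\lambda_\rho$ be the integer partition with one part $\sum_{k\in B}\lambda_k$ for each block $B$ of $\rho$.

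**Corollary 2** ([Dou]). *For every integer partition $\lambda$,*
$$f_\lambda=\sum_\rho\Bigl(\prod_{B\in\rho}|B|!\Bigr)\tilde m_{\lambda_\rho}
=\sum_\rho\Bigl(\prod_{B\in\rho}(|B|-1)!\Bigr)p_{\lambda_\rho}.$$

*Proof.* Let $K$ have vertices $1,\ldots,\ell$, weights $\lambda_1,\ldots,\lambda_\ell$, and all possible edges, including loops. Then $\Xi_{K'}=\tilde m_\lambda(x)$, so (3) and (1) give $\Xi_K=f_\lambda(x,y)$. Each nonempty set $B$ of vertices is the vertex set of $|B|!$ paths and $(|B|-1)!$ cycles of $K$. Setting $y=0$ gives the first formula, and setting $x=0$ gives the second. ∎

## 3. Power sums

The matrix approach also yields an expansion of $\Xi_D$ in power sums [I-O, Theorem 30], which extends the formula of [G-S] for $y=0$. Our induction gives such an expansion as well; compare the deletion-contraction proof for $y=0$ in [Mit].

Regard a permutation $\tau$ of $V$, and each of its cycles, as a set of pairs $(v,\tau(v))$. For a cycle $\gamma$ with $k$ vertices and total weight $n$, put
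$$a_D(\gamma)=[\gamma\subseteq D]\,p_n(x,y)+(-1)^{k-1}[\gamma\subseteq D']\,p_n(x).$$
Here $[\gamma\subseteq D]$ is 1 if every pair in $\gamma$ is an edge of $D$, and 0 otherwise.

**Proposition 3.** *For every weighted digraph $D$,*
$$\Xi_D=\sum_\tau\prod_\gamma a_D(\gamma),$$
*where $\tau$ runs over the permutations of $V$ and $\gamma$ runs over the cycles of $\tau$.*

*Proof.* Call the right side $F_D$. Only permutations containing $e$ contribute to $F_{D+e}-F_{D-e}$, and contraction matches these with the permutations of the vertices of $D/e$. In each of them, only the factor of the cycle $\gamma$ containing $e$ changes, and
$$a_{D+e}(\gamma)-a_{D-e}(\gamma)
=[\gamma\setminus\{e\}\subseteq D]\,p_n(x,y)+(-1)^{k}[\gamma\setminus\{e\}\subseteq D']\,p_n(x).$$
If $k\ge2$, this is the value of $a_{D/e}$ on the contracted cycle. If $k=1$, it is $p_n(y)=c_e$. Hence $F_{D+e}-F_{D-e}=c_eF_{D/e}$.

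A cycle with at least two vertices has both an increasing and a decreasing step, so it lies in neither $T$ nor $T'$. Thus only the identity permutation contributes to $F_T$, and $F_T=\prod_vp_{w(v)}(x)=\Xi_T$. The induction of Theorem 1 now applies with $\Xi_D-F_D$ in place of $\delta(D)$. ∎

# Bibliography

[Ber] C. Berge, "Graphs," third edition, North-Holland, Amsterdam, 1991.

[Ch1] T. Y. Chow, "Symmetric Function Generalizations of Graph Polynomials," Ph.D. thesis, Massachusetts Institute of Technology, 1995; arXiv:math/0103229.

[Ch2] T. Y. Chow, The path-cycle symmetric function of a digraph, *Advances in Math.* **118** (1996), 71–98.

[C-G] F. R. K. Chung and R. L. Graham, On the cover polynomial of a digraph, *J. Combin. Theory (B)* **65** (1995), 273–290.

[C-S] L. Crew and S. Spirkl, A deletion-contraction relation for the chromatic symmetric function, *European J. Combin.* **89** (2020), 103143; arXiv:1910.11859.

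[Dou] P. Doubilet, On the foundations of combinatorial theory. VII: Symmetric functions through the theory of distribution and occupancy, *Studies in Applied Math.* **51** (1972), 377–396.

[G-S] D. Grinberg and R. P. Stanley, The Redei–Berge symmetric function of a directed graph, arXiv:2307.05569.

[I-O] J. Irving and M. Omar, Revisiting the Rédei-Berge symmetric functions via matrix algebra, arXiv:2412.10572.

[Las] B. Lass, Variations sur le thème $E+\overline E=XY$, *Advances in Applied Math.* **29** (2002), 215–242.

[Leh] F. Lehner, Cumulants in noncommutative probability theory III. Creation and annihilation operators on Fock spaces, arXiv:math/0210444.

[Mac] I. G. Macdonald, "Symmetric Functions and Hall Polynomials," Oxford University Press, Oxford, 1979.

[Mit] S. Mitrović, The Redei-Berge function in noncommuting variables, arXiv:2504.20968.

[N-W] S. D. Noble and D. J. A. Welsh, A weighted graph polynomial from chromatic invariants of knots, *Ann. Inst. Fourier* **49** (1999), 1057–1087.

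[Wis] G. Wiseman, Enumeration of paths and cycles and $e$-coefficients of incomparability graphs, arXiv:0709.0430.
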